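# Learning Interacting Peakons for All Time Using Co-Traveling Separable Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we extend the co-traveling-frame approach to learning solitary waves from single traveling waves to general solutions of the Camassa–Holm (CH) equation. Our network has $N$ frames and $2N$ parameters, which are obtained from the initial datum through a linear eigenvalue problem with eigenvalues $|c_1|\ge|c_2|\ge\cdots$. Its output solves the equation exactly. For every initial momentum that is a finite signed measure, we prove that the maximum error over the whole space-time plane is at most $\sum_{j>N}|c_j|$. The bound holds through wave breaking, its constant is sharp, and it is $O(1/N)$ when the momentum has a finite second moment. No network of $N$ peakon neurons has error below $|c_{N+1}|$. A comparison with sums of Separable Gaussian Neural Networks shows that these retain a fixed error on interacting peakons at any width.

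## 1. Introduction

Physics-informed neural networks (PINNs) [1] approximate the solution of a partial differential equation (PDE) by minimizing its residual together with the mismatch in the data. On large space-time domains, the initial condition often fails to influence the interior, and training ends at a trivial solution. This is known as propagation failure [2].

One remedy is to build the motion of the wave into the network. Following Braga-Neto [3], Xing and Charalampidis [4] fed the coordinate $x-ct$ to a Separable Gaussian Neural Network (SGNN). They recovered peakons and compactons of several PDE families with under a tenth of the parameters of a multilayer perceptron. Their main benchmark is the CH equation [5] for $0\le t\le10$, where they treat interactions by adding one SGNN per peakon. Their evidence is numerical, and the frames must be known in advance.

The rigorous error estimates that we know of concern bounded time intervals. This is true of the PINN estimates for classical CH solutions [6] and of the recent ones for generalized Korteweg–de Vries equations on the line [7]. It is also true of the convergence theory [8,9] and error estimates [10] for particle methods. The closest result to ours is due to Eckhardt and Teschl [11]. They approximate CH solutions with momentum of one sign by multi-peakons, in the weak-$*$ sense, locally uniformly in time and without a rate (see [12] for rougher data). Orbital stability of multi-peakons [13] holds for all time, but only for nearby solutions and up to time-dependent translations.

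In this paper, we remove the time horizon. For every CH solution $u$ with finite momentum of arbitrary sign, we construct a network $\bar u_N$ with $N$ co-traveling frames such that

$$
|c_{N+1}|\;\le\;\sup_{(x,t)\in\mathbb R^2}|u(x,t)-\bar u_N(x,t)|\;\le\;\sum_{j>N}|c_j| .
$$

Several ingredients are classical. The output formula is that of Beals, Sattinger and Szmigielski [14], and approximation by finitely many spectral data goes back to [11]. Our pruning step is a Darboux transformation, related to the Cholesky map of Suris [15] and the Bäcklund transformations of Rasin and Schiff [16]. The form of the bound, and the idea of removing one mode at a time, follow Glover's model reduction of linear systems [17]. The new ingredient is a sharp uniform bound for the pruning step, from which the all-time estimate follows.

Section 2 describes the network and states the main theorem. Section 3 treats multi-peakons, and Section 4 passes to general solutions and derives rates. Section 5 gives lower bounds, compares the architectures and discusses limitations. Section 6 concludes. All results are analytical.

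## 2. Methods

### 2.1. Architecture of the network for interacting waves

The parameters are distinct nonzero *speeds* $c_1,\dots,c_N$ and real *centers* $\xi_1,\dots,\xi_N$. The first layer applies a univariate exponential to each co-traveling coordinate:

$$
\zeta_j=x-c_jt-\xi_j,\qquad r_j=\kappa_je^{-\zeta_j},\qquad \kappa_j=\prod_{i\le N,\ i\ne j}\Big|1-\frac{c_i}{c_j}\Big|^{-1}.
$$

As in an SGNN, the next layer forms sums of products of these univariate functions:

$$
\tau_k^{(l)}=\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=k}}\ \prod_{i\in I}\frac{r_i}{c_i^{\,l}}\prod_{\substack{i,j\in I\\ i<j}}\Big(\frac1{c_i}-\frac1{c_j}\Big)^2,\qquad l=0,1,2,
$$

with $\tau_0^{(l)}=1$. By the Cauchy–Binet formula, $\tau_k^{(l)}$ is the $k\times k$ Hankel determinant with entries $\sum_jr_jc_j^{-l-a-a'}$, $0\le a,a'<k$. It can therefore be evaluated in polynomially many operations. The output is

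$$
\bar u_N(x,t)=\sum_{k=1}^N\frac{\min\{\tau_k^{(0)},\tau_{k-1}^{(2)}\}^2}{\tau_k^{(1)}\tau_{k-1}^{(1)}},\qquad \bar u_0=0. \tag{1}
$$

The $k$-th summand is a peakon $pe^{-|x-q|}$ with

$$
p=\frac{\tau_k^{(0)}\tau_{k-1}^{(2)}}{\tau_k^{(1)}\tau_{k-1}^{(1)}},\qquad q=x+\log\frac{\tau_k^{(0)}}{\tau_{k-1}^{(2)}}, \tag{2}
$$

and both $p$ and $q$ depend only on $t$. For $N=1$, the output is the traveling wave $c_1e^{-|\zeta_1|}$.

We call a time *regular* if no $\tau_k^{(1)}$ vanishes. Each $\tau_k^{(1)}$ is $e^{-kx}$ times an exponential sum in $t$ whose largest exponent occurs once. Hence all but finitely many times are regular.

### 2.2. Physics-informed parameters

We consider the CH equation on the line,

$$
u_t+\partial_x\Big[\tfrac12u^2+\tfrac12e^{-|x|}*\big(u^2+\tfrac12u_x^2\big)\Big]=0,\qquad u(x,0)=f(x)=\int e^{-|x-y|}\,dm(y). \tag{3}
$$

The momentum $m=\frac12(f-f'')$ is a finite signed measure, with total variation $\|m\|$. This class contains all Schwartz functions and all finite sums of peakons and anti-peakons. By a solution we mean the global conservative solution, which retains its energy after wave breaking [18,19].

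Equip $H^1(\mathbb R)$ with the inner product $\langle g,h\rangle=\int(g'h'+\frac14gh)\,dx$. The functions $K_y(x)=e^{-|x-y|/2}$ have norm one and satisfy $\langle g,K_y\rangle=g(y)$. Define

$$
Tg=\int\langle g,K_y\rangle K_y\,dm(y). \tag{4}
$$

This operator is self-adjoint. Writing $\|\cdot\|_1$ for the trace norm, we have

$$
\|T\|_1\le\|m\|,\qquad \operatorname{tr}T=m(\mathbb R)=\tfrac12\int f\,dx,\qquad f(x)=\langle TK_x,K_x\rangle. \tag{5}
$$

For $c\neq0$, the equation $T\psi=c\psi$ is the CH isospectral problem $-\psi''+\frac14\psi=z\psi\,m$ with $z=1/c$. Its Jost solutions are $e^{\mp x/2}\Phi_\pm(z,x)$, where

$$
\Phi_\pm(z,x)=1-z\int\big(1-e^{\pm(x-y)}\big)_+\,\Phi_\pm(z,y)\,dm(y). \tag{6}
$$

The nonzero eigenvalues $c_j$ of $T$ are simple, and each eigenfunction is a multiple of both Jost solutions [11]:

$$
\psi_j=\alpha_je^{-x/2}\Phi_+(1/c_j,x)=\beta_je^{x/2}\Phi_-(1/c_j,x).
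$$

We define the center of $c_j$ by

$$
\xi_j=\log\Big|\frac{\alpha_j}{\beta_j}\Big|=x+\log\Big|\frac{\Phi_-(1/c_j,x)}{\Phi_+(1/c_j,x)}\Big|, \tag{7}
$$

where $x$ is any point with $\psi_j(x)\ne0$. The pairs $(c_j,\xi_j)$ are the *spectral data* of $f$.

An *$N$-peakon profile* is a sum $\sum_{k=1}^Np_ke^{-|x-q_k|}$ with $q_1<\dots<q_N$ and all $p_k\ne0$. We use two published results.

**Fact A** [14,20,21]; see also the review [22]. At a regular time $t$, the output (1) is an $N$-peakon profile with spectral data $(c_j,\xi_j+c_jt)$. Conversely, every $N$-peakon profile is given by (1) at the regular time $t=0$, with its own spectral data as parameters. The output extends continuously to $\mathbb R^2$ and is the conservative solution issuing from any regular time.

These references write (2) in terms of the norming constants $\alpha_j^2/\|\psi_j\|^2$. The constants equal $\kappa_je^{\xi_j}$, by the formulas for the Wronskian and its derivative in [21, Section 3].

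**Fact B** [18]. Conservative solutions are continuous on $\mathbb R^2$. If $f_n\to f$ in $H^1(\mathbb R)$, the corresponding solutions converge uniformly on bounded subsets of $\mathbb R^2$.

### 2.3. Training scheme

By Fact A, the PDE holds for all parameter values, so no collocation points are needed. We order the eigenvalues of $T$ so that $|c_1|\ge|c_2|\ge\cdots$, keep the first $N$, and compute their centers from (7). Set

$$
\varepsilon_N=\sum_{j>N}|c_j| .
$$

If $T$ has fewer than $N$ nonzero eigenvalues, we keep them all and $\varepsilon_N=0$.

**Theorem 1.** *Let $m$ be a finite signed measure and let $u$ be the solution of (3). For every $N\ge0$, the network (1) with parameters $(c_j,\xi_j)_{j\le N}$ satisfies*

$$
|u(x,t)-\bar u_N(x,t)|\le\varepsilon_N\qquad\text{for all }(x,t)\in\mathbb R^2 .
$$

## 3. Multi-peakons in the CH equation

We first show that deleting the slowest frame changes the output by at most the modulus of its speed. Throughout this section, $y_0=-\infty$, $y_n=+\infty$ and $\coth(\pm\infty)=\pm1$.

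### 3.1. Removing one peakon

**Lemma 1.** *Let $v=\sum_{k=1}^np_ke^{-|x-q_k|}$ be an $n$-peakon profile with spectral data $(c_j,\xi_j)_{j\le n}$. Write $c=c_n$ and $\psi=\psi_n$. Assume that $c/c_j<1$ for $j<n$ and that $\psi(q_k)\ne0$ for all $k$. Then there are points $y_1<\dots<y_{n-1}$, with $y_k\notin\{q_k,q_{k+1}\}$, such that*

$$
p_k=\frac c2\Big[\coth\frac{q_k-y_{k-1}}2-\coth\frac{q_k-y_k}2\Big]. \tag{8}
$$

*Moreover, the profile $\tilde v=\sum_{k=1}^{n-1}\tilde p_ke^{-|x-y_k|}$ with*

$$
\tilde p_k=\frac c2\Big[\coth\frac{q_{k+1}-y_k}2-\coth\frac{q_k-y_k}2\Big] \tag{9}
$$

*has spectral data $(c_j,\xi_j)_{j\le n-1}$.*

*Proof.* Let $V=\operatorname{span}\{K_{q_i}\}$. An element of $V$ is determined by its values at the $q_i$. The operator $T$ is invertible on $V$, and $T^{-1}\sum_i\nu_iK_{q_i}$ takes the value $\nu_i/p_i$ at $q_i$. Since $c/c_j<1$ for $j<n$, the form

$$
Q(g,h)=\langle(I-cT^{-1})g,h\rangle
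$$

is positive semidefinite on $V$, with kernel $\mathbb R\psi$.

*Step 1: a basis.* Put $\nu_i=p_i\psi(q_i)\neq0$ and

$$
e_k=\sum_{i\le k}\nu_iK_{q_i},\qquad A_k=\sum_{i>k}\nu_ie^{-q_i/2},\qquad B_k=\sum_{i\le k}\nu_ie^{q_i/2}.
$$

The $e_k$ form a basis of $V$, and $e_n=c\psi$. On $[q_k,q_{k+1}]$ we have $c\psi=A_ke^{x/2}+B_ke^{-x/2}$.

For $k<n$, the function $h_k=T^{-1}e_k$ equals $\psi$ for $x\le q_k$ and vanishes for $x\ge q_{k+1}$. Thus $g_k=(I-cT^{-1})e_k=e_k-ch_k$ satisfies

$$
g_k=-A_ke^{x/2}\quad(x\le q_k),\qquad g_k=B_ke^{-x/2}\quad(x\ge q_{k+1}). \tag{10}
$$

In particular, $g_k$ is a combination of $K_{q_k}$ and $K_{q_{k+1}}$ alone. For $l\le k<n$,

$$
Q(e_k,e_l)=\sum_{i\le l}\nu_ig_k(q_i)=-A_kB_l .
$$

*Step 2: the new crests.* The form $Q$ is positive definite on $\operatorname{span}\{e_1,\dots,e_{n-1}\}$. Its diagonal entries give $A_kB_k<0$, so we may define

$$
e^{y_k}=-B_k/A_k,\qquad s_k=A_ke^{y_k/2}=-B_ke^{-y_k/2}.
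$$

Then $Q(e_k,e_l)=s_ks_le^{(y_l-y_k)/2}$ for $l\le k$. Positivity of the $2\times2$ principal minors gives $y_l<y_k$ for $l<k$. Consequently, the linear map defined by

$$
Je_k=s_kK_{y_k}\quad(k<n),\qquad Je_n=0
$$

satisfies $\langle Jg,Jh\rangle=Q(g,h)$ on $V$.

On $[q_k,q_{k+1}]$ we now have $c\psi=2s_k\sinh\frac{x-y_k}2$. Hence $y_k\ne q_k,q_{k+1}$, and $2\psi'/\psi=\coth\frac{x-y_k}2$ there. The last identity also holds on the two unbounded intervals, with $k=0$ and $k=n$. The jump condition $\psi'(q_k-)-\psi'(q_k+)=p_k\psi(q_k)/c$ then gives (8).

*Step 3: the speeds.* For $k,l<n$, consider

$$
\langle JT^{-1}e_k,Je_l\rangle=Q(T^{-1}e_k,e_l)=\langle h_k,g_l\rangle .
$$

This is symmetric in $k$ and $l$. It vanishes for $l>k$, because $h_k(q_l)=h_k(q_{l+1})=0$. By (10), the coefficient of $K_{q_k}$ in $g_k$ is

$$
-s_k\,\frac{\sinh\frac{q_{k+1}-y_k}2}{\sinh\frac{q_{k+1}-q_k}2}.
$$

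Multiplying by $h_k(q_k)=\psi(q_k)$ and using (9), we find

$$
\langle h_k,g_k\rangle=-\frac{2s_k^2}{c}\,\frac{\sinh\frac{q_k-y_k}2\,\sinh\frac{q_{k+1}-y_k}2}{\sinh\frac{q_{k+1}-q_k}2}=\frac{s_k^2}{\tilde p_k}.
$$

Let $\tilde T$ be the operator (4) of $\tilde v$. For $k<n$, it follows that

$$
\tilde TJT^{-1}e_k=\sum_l\tilde p_l\langle JT^{-1}e_k,K_{y_l}\rangle K_{y_l}=s_kK_{y_k}=Je_k .
$$

For $k=n$, both sides vanish. Thus $\tilde TJ=JT$ on $V$. The nonzero functions $J\psi_j$, $j<n$, are eigenfunctions of $\tilde T$ with eigenvalues $c_j$. They account for all its nonzero eigenvalues, since $\tilde T$ has rank $n-1$.

*Step 4: the centers.* Let $\alpha(g)$ and $\beta(g)$ be the coefficients of $e^{-x/2}$ near $+\infty$ and of $e^{x/2}$ near $-\infty$, respectively. By (10), for $k<n$,

$$
\alpha(Je_k)=-B_k=-\alpha(g_k),\qquad \beta(Je_k)=A_k=-\beta(g_k).
$$

Also $Je_n=(I-cT^{-1})e_n=0$. By linearity, $\alpha(Jg)=-\alpha((I-cT^{-1})g)$ on $V$, and likewise for $\beta$. Passing from $\psi_j$ to $J\psi_j$ therefore multiplies both coefficients by $-(1-c/c_j)$. Their ratio, and hence $\xi_j$, is unchanged. ∎

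### 3.2. The error of one removal

When peakons and anti-peakons are both present, the amplitudes can be arbitrarily large, and the two sets of crests need not interlace. The next lemma uses only that each set is increasing.

**Lemma 2.** *Let $q_1<\dots<q_n$ and $y_1<\dots<y_{n-1}$, with $y_k\notin\{q_k,q_{k+1}\}$. Let $v$ and $\tilde v$ have these crests and the amplitudes (8) and (9). Then $|v-\tilde v|\le|c|$ on $\mathbb R$.*

*Proof.* By continuity, we may fix $x$ different from all crests. Define

$$
H(q,y)=\tfrac12\coth\frac{q-y}2\,\big(e^{-|x-q|}-e^{-|x-y|}\big).
$$

Comparing coefficients with (8) and (9) gives

$$
v(x)-\tilde v(x)=c\sum_{k=1}^n\big[H(q_k,y_{k-1})-H(q_k,y_k)\big]. \tag{11}
$$

Let $S(y)=\frac12\operatorname{sgn}(x-y)e^{-|x-y|}$, with $S(\pm\infty)=0$, and let

$$
\Theta(q,y)=\frac{\tanh\frac{|x-y|}2-\tanh\frac{|x-q|}2}{\tanh\frac{|x-y|}2+\tanh\frac{|x-q|}2}\in[-1,1].
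$$

This function increases with $|x-y|$ and decreases with $|x-q|$. We claim that

$$
H(q,y)-S(q)-S(y)=\begin{cases}\ \ \,\Theta(q,y),&y<x<q,\\-\Theta(q,y),&q<x<y,\\ \ \ \,0,&\text{otherwise}.\end{cases} \tag{12}
$$

If $x$ lies to the right of both points, then $H=\frac12(e^q+e^y)e^{-x}=S(q)+S(y)$. The case to the left of both is analogous. If $x$ lies between them, put $a=|x-q|$ and $d=|x-y|$. The left side of (12) is then $\operatorname{sgn}(q-y)$ times

$$
\tfrac12\Big(1+\coth\frac{a+d}2\Big)(e^{-a}-e^{-d})=\frac{\sinh\frac{d-a}2}{\sinh\frac{d+a}2}=\Theta(q,y).
$$

The cases $y=\pm\infty$ follow by taking limits. This proves (12).

Insert (12) into (11). The terms $S(q_k)$ cancel, and the terms $S(y_k)$ telescope to zero. Only the pairs $(q,y)$ that enclose $x$ remain. Let $i$ be the number of the $q_k$ to the left of $x$, and let $l$ be the number of $y_1,\dots,y_{n-1}$ to the left of $x$.

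If $i>l$, every enclosing pair has $q<x<y$, and

$$
\frac{v(x)-\tilde v(x)}c=\Theta(q_{l+1},y_{l+1})-\Theta(q_{l+2},y_{l+1})+\Theta(q_{l+2},y_{l+2})-\dots+\Theta(q_i,y_i).
$$

From one term to the next, either $q$ moves toward $x$ or $y$ moves away from it. The values of $\Theta$ therefore increase.

If $i\le l$, every enclosing pair has $y<x<q$, and

$$
\frac{v(x)-\tilde v(x)}c=\Theta(q_{i+1},y_i)-\Theta(q_{i+1},y_{i+1})+\Theta(q_{i+2},y_{i+1})-\dots+\Theta(q_{l+1},y_l).
$$

Now either $y$ moves toward $x$ or $q$ moves away from it, so the values decrease.

In both cases we have an alternating sum of an odd number of terms of a monotone sequence. Such a sum lies between its first and last terms, and hence in $[-1,1]$. ∎

### 3.3. Interacting peakons

**Proposition 1.** *Let $\bar u_n$ have parameters $(c_j,\xi_j)_{j\le n}$, with $c_n/c_j<1$ for all $j<n$. Let $\bar u_{n-1}$ be obtained by deleting the last pair. Then $|\bar u_n-\bar u_{n-1}|\le|c_n|$ on $\mathbb R^2$.*

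*Proof.* By continuity, it suffices to consider a time $t$ that is regular for both networks. Replacing each $\xi_j$ by $\xi_j+c_jt$, we may take $t=0$. If $\psi_n$ vanishes at no crest of $v=\bar u_n(\cdot,0)$, then Lemma 1 and Fact A give $\tilde v=\bar u_{n-1}(\cdot,0)$. Lemma 2 then proves the claim.

In the remaining case we perturb the amplitudes. If an eigenfunction vanishes at $q_k$, the polynomials $\Phi_\pm(\cdot,q_k)$ have a common zero. Multiplying $p_1,\dots,p_{k-1}$ by $s$ replaces $\Phi_-(z,q_k)$ by $\Phi_-(sz,q_k)$ and leaves $\Phi_+(z,q_k)$ unchanged. Both polynomials equal one at $z=0$, so they have no common zero for all but finitely many $s$.

For each $k$, the amplitudes for which no eigenfunction vanishes at $q_k$ thus form a dense set. This set is also open, because the eigenvalues are simple. We may therefore approximate $v$ by profiles for which the condition holds for all $k$.

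Their spectral data converge to those of $v$, the inequalities $c_n/c_j<1$ persist, and (1) is continuous in its parameters at a regular time. The bound passes to the limit. ∎

## 4. General solutions of the CH equation

### 4.1. Proof of Theorem 1

We may assume that $T$ has at least $N$ nonzero eigenvalues. Let $\pi_n$ send each real number to a nearest point of $\{k/n:|k|\le n^2\}$, and let $m_n$ be the image of $m$ under $\pi_n$. Denote the corresponding datum, operator and solution by $f_n$, $T_n$ and $u^n$.

The map $y\mapsto e^{-|\cdot-y|}$ is bounded and continuous into $H^1$. The map $y\mapsto\langle\cdot,K_y\rangle K_y$ is bounded and continuous in the trace norm. Since $\pi_n(y)\to y$, dominated convergence gives

$$
f_n\to f\ \text{ in }H^1,\qquad \|T_n-T\|_1\to0 .
$$

By Fact B, $u^n\to u$ pointwise.

The speeds $c_1,\dots,c_N$ consist of a certain number of the largest positive eigenvalues of $T$ and a certain number of the most negative ones. For large $n$, let $c_1^n,\dots,c_N^n$ be the eigenvalues of $T_n$ in the same positions. Then $c_j^n\to c_j$.

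The corresponding centers $\xi_j^n$ also converge. Iterating (6) gives

$$
\Phi_+(z,x)=\sum_{k\ge0}(-z)^k\int\prod_{i=1}^k\big(1-e^{x_{i-1}-x_i}\big)_+\,dm(x_1)\cdots dm(x_k),\qquad x_0=x .
$$

The integrand is continuous, is bounded by one, and vanishes unless $x_1<\dots<x_k$. The $k$-th integral is therefore at most $\|m\|^k/k!$ in modulus. The same bound holds for $m_n$, and each integral for $m_n$ converges to that for $m$. Hence $\Phi_+^n(z,x)\to\Phi_+(z,x)$ locally uniformly in $z$, and likewise for $\Phi_-$. By (7), $\xi_j^n\to\xi_j$.

By Fact A, $u^n$ is the network that contains all the spectral data of $f_n$. Delete the frames other than $c_1^n,\dots,c_N^n$ one at a time, always taking the speed closest to zero among the remaining ones of its sign. Proposition 1 applies at each step. The resulting network $\bar u_N^n$ satisfies

$$
|u^n-\bar u_N^n|\le\|T_n\|_1-\sum_{j\le N}|c_j^n|\qquad\text{on }\mathbb R^2 .
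$$

The right side tends to $\varepsilon_N$. At each regular time of $\bar u_N$, we have $\bar u_N^n\to\bar u_N$ pointwise. This proves the theorem at those times, and continuity gives the remaining ones. ∎

### 4.2. Rates in terms of the initial datum

**Corollary 1.** *The bound $\varepsilon_N$ of Theorem 1 has the following properties.*

*(a) $\varepsilon_N\le\|m-m^*\|$ for every measure $m^*$ supported on at most $N$ points.*

*(b) For $N\ge2$,*

$$
\varepsilon_N\le\frac{2\pi}{N-1}\int(1+y^2)\,d|m|(y).
$$

*(c) If $m$ has one sign, then $\varepsilon_N=\frac12\big|\int f\,dx\big|-\sum_{j\le N}|c_j|$.*

*Proof.* By the Schmidt–Mirsky theorem, $\varepsilon_N\le\|T-R\|_1$ for every operator $R$ of rank at most $N$. Taking $R$ to be the operator of $m^*$ and using (5) gives (a). If $m$ has one sign, then $T$ is semidefinite, and (c) follows from (5).

For (b), let $l=\lfloor(N+2)/4\rfloor$ and $x_i=\tan\frac{i\pi}{2l}$ for $|i|<l$. Let $P$ be the orthogonal projection onto the span of the $K_{x_i}$. Given $y$, choose the nearest node $x_i$ between $0$ and $y$. Then

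$$
\|(I-P)K_y\|^2\le1-\langle K_y,K_{x_i}\rangle^2\le|y-x_i|\le\frac{\pi}{2l}(1+y^2).
$$

Let $T_\pm$ be the operators of the positive and negative parts $m_\pm$ of $m$, and put $R_\pm=T_\pm^{1/2}PT_\pm^{1/2}$. Each $T_\pm-R_\pm$ is nonnegative, with trace $\int\|(I-P)K_y\|^2dm_\pm(y)$. The operator $R=R_+-R_-$ has rank at most $4l-2\le N$. Since $l\ge(N-1)/4$, part (b) follows. ∎

Part (a) is a shadowing statement. If the initial momentum is within $\varepsilon$ of that of an $N$-peakon profile, the solution stays within $\varepsilon$ of one exact multi-peakon solution for all time. No ordering, separation or sign condition is required. It also gives exponential rates: if $m=\sum_{k\ge1}p_k\delta_{q_k}$ with $|p_k|\le2^{-k}$ and arbitrary $q_k$, the error is at most $2^{-N}$.

Part (c) is an error certificate that uses only the datum and the retained speeds.

## 5. Comparison and discussion

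We now ask how well other networks can do. Write $\|\cdot\|_\infty$ for the supremum over $\mathbb R^2$, and set

$$
\delta_j=\sum_{i\ne j}\operatorname{sgn}(c_i-c_j)\log\Big|1-\frac{c_i}{c_j}\Big| .
$$

The series converges because $\sum|c_i|<\infty$. We need the known phase-shift asymptotics [11,14],

$$
\lim_{t\to\pm\infty}u(c_jt+y,t)=c_je^{-|y-\xi_j\mp\delta_j|}, \tag{13}
$$

and we derive them in the present setting.

For a finite network and $t\to+\infty$, each $\tau_k^{(l)}$ is dominated by the set $I$ of the $k$ algebraically largest speeds. If $c_j$ is the $k$-th largest, (2) gives $p\to c_j$ and $q-c_jt\to\xi_j+\delta_j$. The order is reversed as $t\to-\infty$. This proves (13) for finite networks, and shows that they tend to zero along every other frame. Theorem 1 allows us to interchange the limits in $t$ and $N$, which proves (13) in general.

**Theorem 2.** *Let $u$ be as in Theorem 1, with at least $N+1$ speeds, where $N\ge1$.*

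*(a) If $w=\sum_{k=1}^Np_k(t)e^{-|x-q_k(t)|}$ with arbitrary functions $p_k$ and $q_k$, then $\|u-w\|_\infty\ge|c_{N+1}|$. The same bound holds for $w=\bar u_N$.*

*(b) Let $m$ have one sign, and let $w$ be any network (1) with at most $N$ frames. If its speeds are $c_1,\dots,c_N$, then for any choice of centers*

$$
\|u-w\|_\infty\ge\varepsilon_N-\frac{\varepsilon_N^2}{2|c_1|}.
$$

*Otherwise, $\|u-w\|_\infty\ge|c_N|$.*

*(c) If $w=\sum_{k=1}^Mw_k(x-\sigma_kt)$, with any $M$, any constants $\sigma_k$ and any profiles $w_k$ vanishing at infinity, then for every $j$*

$$
\|u-w\|_\infty\ge\tfrac12|c_j|\big(1-e^{-2|\delta_j|}\big).
$$

*Proof.* (a) Suppose that $E=\|u-w\|_\infty$ is finite. Theorem 1 with $N=0$ gives $|w|\le E+\varepsilon_0$. The $N+1$ points $x_j(t)=c_jt+\xi_j+\delta_j$, $j\le N+1$, drift apart. Given $L$, for each large $t$ one of the intervals $(x_j-L,x_j+L)$ contains no $q_k(t)$. On that interval $w_{xx}=w$, so

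$$
|w(x_j,t)|=\frac{|w(x_j-L,t)+w(x_j+L,t)|}{2\cosh L}\le\frac{E+\varepsilon_0}{\cosh L}.
$$

By (13), $E\ge|c_{N+1}|-(E+\varepsilon_0)/\cosh L$. Now let $L\to\infty$. The argument applies to $\bar u_N$, since all large times are regular.

(b) If some $c_j$ with $j\le N$ is not a speed of $w$, then $w$ tends to zero in that frame. By (13), the error is at least $|c_j|\ge|c_N|$.

Otherwise, let $\xi_1'$ and $\delta_1'$ be the center and shift of the first frame of $w$. Then

$$
|\delta_1-\delta_1'|=-\sum_{j>N}\log\Big(1-\frac{c_j}{c_1}\Big)\ge\frac{\varepsilon_N}{|c_1|}.
$$

At least one of the two asymptotic offsets $|\xi_1-\xi_1'\pm(\delta_1-\delta_1')|$ is this large. The error is therefore at least $|c_1|(1-e^{-\varepsilon_N/|c_1|})$, which implies the claim.

(c) The function $w(c_jt+y,t)$ has the same limit as $t\to+\infty$ and as $t\to-\infty$. At $y=\xi_j+\delta_j$, the two limits in (13) differ by $|c_j|(1-e^{-2|\delta_j|})$. The error is at least half of this difference. ∎

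For an $(N+1)$-peakon solution, part (a) matches Theorem 1 exactly, so the constant one cannot be lowered. For momentum of one sign with infinitely many speeds, part (b) shows that $\|u-\bar u_N\|_\infty/\varepsilon_N\to1$.

Part (c) applies to the sums of SGNNs used in [4], whatever their width or training. Table 1 evaluates it on the three interaction tests of that paper. The speeds are the eigenvalues of the matrix $(p_ie^{-|q_i-q_k|/2})_{i,k}$. In each test, the classical two-peakon solution is the network (1) with four parameters, whereas the SGNN pair has 240.

**Table 1.** Lower bounds for the maximum error on $\mathbb R^2$ of any sum of co-traveling profiles.

| Initial datum | Speeds | Lower bound |
|---|---|---|
| $e^{-\lvert x+2\rvert}+e^{-\lvert x-2\rvert}$ | $1\pm e^{-2}$ | $0.53$ |
| $-0.8e^{-\lvert x+5\rvert}-2.2e^{-\lvert x-5\rvert}$ | $-1.5\mp\sqrt{0.49+1.76e^{-10}}$ | $0.65$ |
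| $e^{-\lvert x+2\rvert}-e^{-\lvert x-2\rvert}$ | $\pm\sqrt{1-e^{-4}}$ | $0.37$ |

The smaller errors reported in [4] concern a finite window. They also appear to be measured against the linear superposition of two peakons, which does not solve (3). In the second test, the superposition reaches modulus $3$ at $t=50/7$. By (5) and Fact A, the solution obeys $|u|\le|c_1|<2.21$ at all times.

The reason for the uniformity in Theorem 1 is that time only moves the centers, $\xi_j\mapsto\xi_j+c_jt$. The estimate of Section 3 is independent of the centers, so it cannot deteriorate as the waves travel or collide.

Our results have three limitations.

1. They concern the CH equation only. We prove nothing about the other members of the $b$- and $ab$-families, or about compactons.
2. They assume exact spectral data. The proof of Theorem 2(b) shows that exact leading speeds are necessary for accuracy at all times. We do not analyze rounding errors in (1) or (7).
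3. The general upper and lower bounds do not match when the speeds decay slowly. If $|c_j|\asymp j^{-2}$, they are of order $N^{-1}$ and $N^{-2}$. For momentum of one sign, $N^{-1}$ is then the true error of our network, but we do not know whether other speeds can do better. On a short time interval and for smooth data, a particle method may converge faster.

## 6. Conclusions

In this work, we coupled $N$ co-traveling frames through the multi-peakon formula and determined their parameters from a linear eigenvalue problem. The resulting network approximates every conservative CH solution with finite momentum on the whole space-time plane, with error at most the sum of the moduli of the discarded speeds. We showed that the constant in this bound is sharp and that adding independent frames cannot capture the phase shifts of interacting peakons. Two natural next questions are whether the rate $N^{-2}$ is attainable for compactly supported momentum, and whether an analogous pruning inequality holds for the Degasperis–Procesi equation.
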